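\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Abrupt Loss of Predictability for Noninfinitesimal Perturbations in Space-Time Chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when and how a finite error leaves tangent space in an infinite chain of coupled expanding circle maps. L\'opez {\it et al.} found numerically that an error of initial size $\epsilon$ turns into white noise after a time $\lambda^{-1}\ln(1/\epsilon)+{\rm const}$, where $\lambda$ is the Lyapunov exponent. We prove a sharper, local law at fixed coupling and fixed nonlinearity. Each site has its own crossover time $\tau$, given by a directed polymer. A few steps before $\tau$ the error equals its tangent approximation, and a few steps after $\tau$ the two trajectories are locally independent. The number of steps stays bounded as $\epsilon\to0$, while the fluctuations of $\tau$ diverge. As a result the mean-square error, in units of its saturation value, is asymptotically the distribution function of $\tau$. We also obtain the growth rate of every positive moment of the error. The variance of the reduced perturbation grows exponentially, and not as $\exp(t^{2/3})$, and it peaks at a fixed fraction of the crossover time.
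\end{abstract}

\maketitle

\section{Introduction}

Lyapunov exponents describe errors that are infinitely small, whereas a forecast starts from an error of finite size and ends when that error has saturated \cite{boffetta,aurell}. In extended systems the early stage has a well-tested description. A tangent vector evolves like the partition function of a directed polymer \cite{livi}, and its logarithm roughens like a Kardar-Parisi-Zhang (KPZ) surface \cite{kpz,pik}. Simulations have confirmed this for the fluctuations of Lyapunov exponents \cite{pazo} and for the Tracy-Widom distribution of the heights \cite{fukai}.

Less is known about saturation. L\'opez, Primo, Rodr\'{\i}guez, and Szendro \cite{lopez} reported that a random error of size $\epsilon$ follows the tangent equations up to a time $t_\times\simeq\lambda^{-1}\ln(1/\epsilon)+{\rm const}$, and then gradually becomes white noise. Before $t_\times$ they found that the variance of the error, divided by its squared geometric mean, grows as $\exp(t^{2/3})$. Related work has dealt with bred vectors \cite{bred} and with the fronts produced by finite errors \cite{fronts}. These studies rest on simulations and scaling arguments. We know of no proof of the crossover for an infinite lattice, and of no theory of its width.

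In this paper we solve the problem for a family of deterministic lattices. We show that the crossover is abrupt at each site, but occurs at a random time whose spread diverges as $\epsilon\to0$. The gradual decay of correlations is then an average over regions that have already crossed over and regions that have not. We also find that the mean-square error leaves tangent space long before the typical error does. The main difficulty is to prove loss of memory immediately after the crossover, when no linear approximation is available.

Our model is defined as follows. Divide the circle $[0,1)$ into $m$ intervals, called branches, with lengths $p_1,\dots,p_m$ that are smaller than $1/2$ and not all equal. Their endpoints are the breakpoints. Let $f$ be the continuous function with $f(0)=0$, $f(u+1)=f(u)+m$, and slope $1/p_i$ on the $i$th branch. Its extreme slopes satisfy $2<s_-<s_+$. For positive integers $a_0$ and $a_1=a_{-1}$, the dynamics is
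\begin{equation}
u(x,t+1)=\sum_{i=-1}^{1}a_i\,f(u(x+i,t))\pmod 1,\qquad x\in\mathbb Z. \label{cml}
\end{equation}
With $A=a_0+2a_1$, this is the lattice equation of Ref.~\cite{lopez} for an angular variable, with local map $Af$ and coupling $\nu=a_1/A$. The value $\nu=1/3$ used there corresponds to $a_0=a_1=1$. Integer couplings were used in Ref.~\cite{grigoriev} for maps of constant slope, whose tangent dynamics does not fluctuate.

Writing $s(x,t)=f'(u(x,t))$, the tangent equation is
\begin{equation}
w(x,t+1)=\sum_{i=-1}^{1}a_i\,s(x+i,t)\,w(x+i,t). \label{tan}
\end{equation}
We denote by $J(x,t|y,t')$ its Green function, which is a sum over directed paths from $(y,t')$ to $(x,t)$.

\section{Scaling of finite-size errors}

The reference trajectory $u$ starts from independent uniform variables, which is a stationary state of Eq.~(\ref{cml}). The perturbed trajectory $v$ starts from $v(x,0)=u(x,0)+\epsilon\xi_x$, where the $\xi_x$ are independent standard Gaussians and $0<\epsilon<1$. The error is $\delta u=v-u$, taken in $[-1/2,1/2)$, and we put $\ell=\ln(1/\epsilon)$. Brackets $\av{\cdots}$ denote the full average, $\av{\cdots;\mathcal E}$ the average restricted to an event $\mathcal E$, and $\av{\cdots}_\xi$ the average over perturbations of a fixed reference trajectory.

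Let $\zeta$ be the solution of Eq.~(\ref{tan}) with initial value $\epsilon\xi$, and define
\begin{equation}
Z(x,t)=\sum_yJ(x,t|y,0),\qquad S(x,t)=\Big[\sum_yJ(x,t|y,0)^2\Big]^{1/2}.
\end{equation}
For a given reference trajectory, $\zeta(x,t)$ is Gaussian with standard deviation $\epsilon S(x,t)$. We introduce the {\em local crossover time}
\begin{equation}
\tau(x)=\min\{t:\ \epsilon S(x,t)\ge1\},\qquad \tau=\tau(0).
\end{equation}
It is computed from the tangent dynamics alone. Our main result is that it locates the nonlinear crossover to within a bounded number of steps.

\begin{theorem}\label{t1}
(a) For $0<\alpha<1$, with probability at least $1-12m\alpha$, we have $\delta u(0,t)=\zeta(0,t)$ {\rm mod 1} at all times for which $\epsilon S(0,t)\le\alpha$. With $\alpha=2^{1-n}$ this covers all $t\le\tau-n$.

(b) Let $F$ be a continuous function of finitely many sites, let $F_{\rm eq}$ be its uniform average, and let $\Delta_F(t)=|\av{F(v(\cdot,t))}_\xi-F_{\rm eq}|$. Then
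\begin{equation}
\lim_{n\to\infty}\limsup_{\epsilon\to0}\av{\Delta_F(\tau+n)}=0,\qquad
\lim_{n\to\infty}\limsup_{\epsilon\to0}\,\sup_t\,\av{\Delta_F(t);\,t\ge\tau+n}=0. \label{cut}
\end{equation}
\end{theorem}

Thus, shortly after $\tau$, an ensemble forecast of any local quantity is no better than the equilibrium average. This resembles the cutoff of Markov chains \cite{diaconis}, except that the dynamics is deterministic and the cutoff time is random.

To describe that time we use the Lyapunov exponent of the infinite lattice and the generalized exponents \cite{benzi},
\begin{equation}
\lambda=\lim_{t\to\infty}t^{-1}\av{\ln Z(0,t)},\qquad \Lambda(q)=\lim_{t\to\infty}t^{-1}\ln\av{Z(0,t)^q},\quad q\ge0 .
\end{equation}
We show below that both limits exist. Let $\rho_\epsilon(t)=P(\tau\le t)$ be the fraction of sites that have crossed over by time $t$.

\begin{theorem}\label{t2}
(a) As $\epsilon\to0$, $\tau=\ell/\lambda+O(\sqrt{\ell\ln\ell})$ with probability tending to one, and $\sup_tP(\tau=t)=O((\ln\ell)^{-1/4})$.

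(b) For every continuous function $\Psi(u,v)$ of finitely many sites, uniformly in $t$,
\begin{equation}
\av{\Psi(u(\cdot,t),v(\cdot,t))}=[1-\rho_\epsilon(t)]\int\Psi(u,u)\,du+\rho_\epsilon(t)\int\Psi(u,v)\,du\,dv+o(1).
\end{equation}
In particular,
\begin{equation}
\av{\delta u(0,t)^2}=\tfrac1{12}\,\rho_\epsilon(t)+o(1). \label{curve}
\end{equation}
\end{theorem}

A finite window therefore contains either two almost identical configurations or two independent ones. For independent trajectories, the errors at any two distinct space-time points are independent and uniform (Lemma~\ref{l1}), so they form white noise in space and time. Part (a) confirms the leading term of $t_\times$. It also shows that the rise of the curve (\ref{curve}) takes a diverging number of steps, so no deterministic time describes the crossover to bounded accuracy.

Since $\rho_\epsilon(t)=P(\ln S(0,t)\ge\ell)$ and $\ln S=\ln Z+O(\ln t)$, Eq.~(\ref{curve}) turns a limit law for the polymer into a law for the error curve. Suppose that $[\ln Z(0,t)-\lambda t]/(\Gamma t)^{1/3}$ converges to a continuous random variable $\chi$. Then
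\begin{equation}
12\av{\delta u(0,t)^2}\to P\big(\chi\ge-\lambda^{4/3}\Gamma^{-1/3}y\big)\qquad\text{at}\quad t=\lfloor\ell/\lambda+y\,\ell^{1/3}\rfloor. \label{tw}
\end{equation}
KPZ universality predicts this hypothesis, with $\chi$ following the Tracy-Widom law of the Gaussian orthogonal ensemble. We do not prove it. Equation~(\ref{tw}) is the only conditional statement in this paper.

Before the crossover the right side of Eq.~(\ref{curve}) is small, and the moments are controlled by rare sites.

\begin{theorem}\label{t3}
Let $t=\lfloor T\ell\rfloor$ with $0<T<1/\lambda$. For every $q>0$, as $\epsilon\to0$,
\begin{equation}
\frac{\ln\av{|\delta u(0,t)|^q}}{\ell}\to\min_{0\le p\le q}[T\Lambda(p)-p],\qquad
\frac{\av{\ln|\delta u(0,t)|}}{\ell}\to\lambda T-1. \label{mom}
\end{equation}
Moreover, $\Lambda(2)>2\lambda$.
\end{theorem}

The tangent equation would give $T\Lambda(q)-q$. Since $\Lambda$ is convex, this is correct exactly when $T\le1/\Lambda'(q)$, where $\Lambda'$ is the left derivative. Afterwards all higher moments share the same exponent. For $q=2$ the departure occurs no later than $t=2\ell/\Lambda(2)$, a fixed fraction of $\ell/\lambda$. A similar freezing of moments is known for passive scalars \cite{balkovsky}, and the effect of intermittency on predictability times was studied in Ref.~\cite{crisanti}.

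On the infinite lattice, spatial and ensemble averages coincide, because the error at a given time has a finite range of dependence. The variance of the reduced perturbation of Ref.~\cite{lopez} is therefore $\sigma^2=\av{\delta u^2}\exp(-2\av{\ln|\delta u|})$, and
\begin{equation}
\frac{\ln\sigma^2}{\ell}\to\min_{0\le p\le2}\big\{T[\Lambda(p)-2\lambda]+2-p\big\}. \label{var}
\end{equation}
At first $\ln\sigma^2\simeq[\Lambda(2)-2\lambda]t$, which is linear in $t$. Let $p_*\in(0,2)$ solve $\Lambda(p_*)=2\lambda$. The right side of Eq.~(\ref{var}) is at most $2-p_*$, with equality exactly when $1/T$ is a slope of $\Lambda$ at $p_*$. By convexity such a slope is at least $2\lambda/p_*$. Hence $\sigma^2$ reaches a peak of height $\epsilon^{-(2-p_*)+o(1)}$ at $T\le p_*/2\lambda<1/\lambda$, so the position of the peak underestimates $t_\times$ by a constant factor.

The law $\exp(t^{2/3})$ came from truncating a cumulant series, and Ref.~\cite{lopez} cautioned that higher cumulants might matter at long times. Equation~(\ref{var}) shows that here they do. It concerns the infinite lattice and need not be visible in a finite sample \cite{nakao}.

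\section{Random surface picture}

All three theorems follow from properties of the surface $h=\ln S$. The {\em cone} of a set of points is the space-time region on which they depend, and a {\em layer} is the set of points at one time. The {\em label} of a point is the branch that the trajectory visits there. We put $D=\ln(As_+)$ and $\beta=\ln(s_+/s_-)$. The letters $c$ and $C$ denote positive constants.

\subsection{Growth and fluctuations of the surface}

\begin{lemma}\label{l1}
(i) The labels are independent and identically distributed in space and time. The configuration $u(\cdot,t)$ is uniform and independent of the labels before time $t$.

(ii) As a function of $u(x+t,0)$ alone, or of $u(x-t,0)$ alone, $u(x,t)$ is a circle map that preserves the uniform measure. Points with distinct values of $x+t$ carry independent uniform variables, and so do points with distinct values of $x-t$.
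\end{lemma}

{\em Proof.} If $u$ is uniform, then $f(u)$ mod 1 is uniform and independent of the label of $u$. The sums in Eq.~(\ref{cml}) are again independent and uniform, since each contains an integer multiple of a variable absent from the sums to its left. Induction gives (i). The maps in (ii) are compositions of maps $z\mapsto a_1f(z)+{\rm const}$, which preserve the uniform measure. When the points are ordered by $x+t$, each is therefore uniform given the preceding ones. The same holds for decreasing $x-t$. $\square$

Part (i) also holds at a {\em stopping time}, that is, a random time whose arrival is decided by earlier labels. Examples are $\tau(x)+n$ with $n\ge0$. Note also that $v(\cdot,0)$ is uniform and independent of $\xi$, so the roles of $u$ and $v$ can be exchanged.

Each step of a path has weight larger than 2, and the weights entering a point add up to at most $e^D$. Positivity and the triangle inequality give
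\begin{equation}
\max_yJ(x,t|y,t')S(y,t')\le S(x,t)\le\sum_yJ(x,t|y,t')S(y,t'). \label{hl}
\end{equation}
It follows that
\begin{equation}
S(y,t-i)\le2^{-i}S(x,t)\ \text{ for }|x-y|\le i,\qquad |\tau(x)-\tau(y)|\le|x-y|,\qquad \tau\ge\ell/D. \label{mono}
\end{equation}
The first inequality holds for every nonnegative solution of Eq.~(\ref{tan}) as well. Adding a layer at the base of a cone multiplies $S$ by at most $e^D$. By stationarity,
\begin{equation}
\av{[h(1,t)-h(0,t)]_+}\le\av{h(0,t+1)-h(0,t)}\le D. \label{grad}
\end{equation}

The next estimates are standard for polymers \cite{comets}. Let $Y$ be the logarithm of a path sum over $n$ layers. Changing one layer changes $Y$ by at most $\beta$, so the bounded-differences inequality \cite{mcd} gives
\begin{equation}
\av{e^{q(Y-\av Y)}}\le e^{q^2\beta^2n/8}\quad\text{for all real }q. \label{conc}
\end{equation}
Write $Z(0,t+t')=\sum_yJ(0,t+t'|y,t')Z(y,t')$, where the $J$'s are independent of the $Z$'s. By Jensen's inequality $\av{\ln Z}$ is superadditive in time. Similarly, $M_q(t)=\av{Z(0,t)^q}$ is supermultiplicative for $q\le1$ and submultiplicative for $q\ge1$. Thus $\lambda$ and $\Lambda$ exist. For $q\le1$ we also have $M_q(t+t')\le(2t+1)M_q(t)M_q(t')$, so that
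\[
\lambda qt\le t\Lambda(q)\le\ln[(2t+1)M_q(t)]\le\ln(2t+1)+q\av{\ln Z(0,t)}+q^2\beta^2t/8 .
\]
The choice $q=\sqrt{(\ln t)/t}$ and the limit $t\to\infty$ give, respectively,
\begin{equation}
\av{\ln Z(0,t)}=\lambda t+O(\sqrt{t\ln t}),\qquad \Lambda(q)=\lambda q+O(q^2). \label{lln}
\end{equation}

{\em Proof of Theorem \ref{t2}(a).} Since $Z/\sqrt{2t+1}\le S\le Z$, the first claim follows from Eqs.~(\ref{conc}) and (\ref{lln}).

For the second we use a weighted perturbation of the slopes, in the spirit of Refs.~\cite{piza}. Put $H=h(0,t)$, and let $e$ be a point of the cone in layer $t-i$, with $1\le i\le t$. The derivatives $\pi_e=\partial H/\partial\ln s_e$ are nonnegative and sum to one in each layer. Varying $s_e$ in $[s_-,s_+]$ changes $\pi_e$ by at most a factor $e^{4\beta}$. If $\partial_e$ denotes the difference between the values at $s_e=s_+$ and $s_e=s_-$, then $c\pi_e\le\partial_eH\le\beta$.

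Let $\psi$ have slope one on $[\ell-\beta,\ell+K+\beta]$ and be constant outside, with $|\psi|\le K+2\beta$. Then
\[
c\,\av{\pi_e;\,\ell\le H\le\ell+K}\le\av{\partial_e\psi(H)}=\av{\psi(H)\,\varrho_e},\qquad
\varrho_e=\frac{1_{s_e=s_+}}{P(s_e=s_+)}-\frac{1_{s_e=s_-}}{P(s_e=s_-)} .
\]
The $\varrho_e$ are independent, bounded, and centered. Multiply by $1/i$, sum over the cone, and apply the Cauchy-Schwarz inequality. This gives $P(\ell\le H\le\ell+K)\le C(K+1)/\sqrt{\ln t}$. By Eq.~(\ref{grad}), the last step raises the height by more than $K$ with probability at most $D/K$. Hence $P(\tau=t)\le C(K+1)/\sqrt{\ln t}+D/K$. It remains to take $K=(\ln\ell)^{1/4}$ and recall that $\tau\ge\ell/D$. $\square$

\subsection{The tangent regime}

{\em Proof of Theorem \ref{t1}(a).} Suppose that at no point of the cone of $(0,t)$ before time $t$ does $u$ lie within $|\zeta|$ of a breakpoint. By induction, the two trajectories then have the same labels at these points, and $v=u+\zeta$ throughout the cone.

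If $\epsilon S(0,t)\le\alpha$, every point $(y,t')$ of the cone satisfies $\epsilon S(y,t')\le2^{-|y|}\alpha$. This condition and $\zeta(y,t')$ depend only on $\xi$ and on labels before $t'$, while $u(y,t')$ is uniform and independent of them. The probability of a failure for any such $t$ is therefore at most
\[
2m\sum_{y,t'}\av{\epsilon S(y,t');\,\epsilon S(y,t')\le2^{-|y|}\alpha}\le2m\sum_y2\cdot2^{-|y|}\alpha=12m\alpha,
\]
where we used that $S(y,t')$ at least doubles at each step. $\square$

Let $\tau^u$ and $\tau^v$ be the crossover times computed along $u$ and along $v$. Take $\alpha=2^{-n}$ above. The two values of $S$ agree as long as $\epsilon S\le\alpha$ along $u$, and $\tau^u$ comes at most $n$ steps after that level is passed. So $\tau^u\le\tau^v+n$, and by symmetry
\begin{equation}
P(|\tau^u-\tau^v|>n)\le24m\,2^{-n}. \label{tautau}
\end{equation}

\subsection{Absence of sharp peaks}

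To destroy memory we shall act through an edge of the cone, so we need the surface at one edge to be nearly as high as in the interior. Fix a large integer $R$ and assume $\ell\ge RD$. An {\em observation time} $\theta$ is either a constant $t\ge2R$ or the random time $\tau+R$.

We first note a property of such times, for any integer $i\ge0$:

\medskip\noindent
($*$) {\em If a set of configurations has uniform measure $p$, then $u(\cdot,\theta-i)$ lies in it with probability at most $C(R+i)p$.}
\medskip

This is clear for constant $\theta$. Otherwise let $\sigma_i$ be the first time at which $\max_{|y|\le i}h(y,\cdot)\ge\ell-iD$. Equations~(\ref{hl}) and (\ref{mono}) give $\sigma_i\le\max(0,\tau-i)$ and $\tau\le\sigma_i+Ci$. Whenever $\theta-i\ge0$, it is thus one of at most $C(R+i)$ stopping times $\sigma_i,\sigma_i+1,\dots$, and at each of these the configuration is uniform.

\begin{lemma}\label{l2}
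Fix $0<\eta<1$ and $n_0\ge0$, and put $I_r=[-r,n_0+r]$. There is $c>0$ such that, for all large $R$ and every observation time $\theta$, some nonrandom $r\in[cR,R/32]$ satisfies
\begin{equation}
\max_{y\in I_r}h(y,\theta-r)\le\eta r+\max\{h(-r,\theta-r),\,h(n_0+r,\theta-r)\} \label{flat}
\end{equation}
with probability at least $1-\eta$.
\end{lemma}

{\em Proof.} We consider the scales $r=2^i\lfloor2^{-n_s-4}R\rfloor$ with $0\le i<n_s$, where $n_s$ will be chosen independently of $R$.

{\em Step 1: free energies decrease with distance.} The function $\varphi_n(d)=\av{\ln J(d,n|0,0)}$ is even in $d$ and superadditive in $(n,d)$. We claim that
\begin{equation}
\varphi_n(d)\le\varphi_n(d')+O(\sqrt{n\ln n}),\qquad0\le d'<d\le n. \label{refl}
\end{equation}
Every path to $d$ steps at some time $n'$ from $b=\lfloor(d+d')/2\rfloor$ to $b+1$. Splitting the paths there and using Eq.~(\ref{conc}),
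\[
\varphi_n(d)\le\max_{n'}[\varphi_{n'}(b)+\varphi_{n-n'-1}(d-b-1)]+O(\sqrt{n\ln n}).
\]
Reflecting the second piece bounds the bracket by $\varphi_{n-1}(2b+1-d)$. This is at most $\varphi_n(d')$, because $2b+1-d$ equals $d'$ or $d'+1$ and $\varphi_1\ge0$.

{\em Step 2: a peak persists backward in time.} Consider all Green functions between times in $[\theta-2R,\theta]$ that end in $[-R,R]$. By Eq.~(\ref{conc}) and ($*$), with probability $1-o(1)$ their logarithms all lie within $O(\sqrt{R\ln R})$ of the corresponding $\varphi$. We work on this event. For $t'\in[\theta-2R,\theta-3R/2]$ and $y\in I_r$, Eq.~(\ref{hl}) becomes
\begin{equation}
h(y,\theta-r)=\max_z[h(z,t')+\varphi_{\theta-r-t'}(y-z)]+o(R). \label{varf}
\end{equation}
Suppose that Eq.~(\ref{flat}) fails. Let $y^*$ be the highest point of $I_r$ and $z^*$ its maximizer in Eq.~(\ref{varf}). If $z^*$ were outside $I_r$, one endpoint of $I_r$ would be closer to $z^*$ than $y^*$ is. By Eq.~(\ref{refl}) it would be as high as $y^*$ up to $o(R)$, a contradiction. So $z^*\in I_r$.

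Now apply Eq.~(\ref{varf}) to each endpoint $y$ of $I_r$, with the trial point $z=y+z^*-y^*$. We find $h(z,t')\le h(z^*,t')-\eta r/2$ for both. Thus, at every such $t'$, the block $[-5r,5r]$ contains an {\em $r$-peak}: an interval whose maximum exceeds both end values by at least $\eta r/2$.

If $\theta=\tau+R$, the top of this peak lies in $[\ell-CR,\ell]$. The upper bound holds because $t'\le\tau-R/2<\tau(y)$ for $|y|\le5r$. The lower bound follows from Eq.~(\ref{varf}) and $h(y^*,\theta-r)\ge h(0,\theta-r)\ge\ell$.

{\em Step 3: peaks cannot be frequent at all scales.} Fix a nonrandom $t'$, and let $P_r(t')$ be the probability of an $r$-peak in a given block of length $10r$. For each scale, tile the same long interval by such blocks. Consider an $r$-peak with top $H$ and a level $g\in(H-\eta r/2,H-\eta r/4]$. The run of consecutive sites above $g$ that contains the top lies strictly inside the block, and its height over $g$ lies in $[\eta r/4,\eta r/2)$. At a given level, different blocks and different scales therefore give different runs. Each run begins with an upcrossing of $g$. Integrating over $g$ and averaging, we obtain per unit length
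\begin{equation}
\sum_r\frac{P_r(t')}{10r}\,\frac{\eta r}{4}\le\int dg\;P\big(h(0,t')\le g<h(1,t')\big). \label{count}
\end{equation}

For constant $\theta$ we use a single $t'$, and the right side is at most $D$ by Eq.~(\ref{grad}). For $\theta=\tau+R$ we count only peaks with top in $[\ell-CR,\ell]$, which restricts $g$ to an interval of length $O(R)$, and we sum over all $t'$. For each $g$ the event on the right occurs at most once, since $h(0,t'+1)\ge h(1,t')$. The sum is thus $O(R)$, while each failure of Eq.~(\ref{flat}) produces peaks at $R/2$ or more times.

In both cases, on the event of Step 2, the failure probabilities of the $n_s$ scales add up to at most $C/\eta$. Taking $n_s>2C/\eta^2$, one scale fails with probability at most $\eta/2+o(1)$. $\square$

\subsection{Loss of memory}

{\em Proof of Theorem \ref{t1}(b).} By uniform approximation it suffices to treat $F=\exp(2\pi i\,k^0\!\cdot v)$, with $k^0\ne0$ an integer vector of finite support, so that $F_{\rm eq}=0$. Translate the lattice so that the extreme points of the support are $0$ and $n_0$. In this proof the labels, $J$, $S$, $\tau$, and $\theta$ all refer to the trajectory $v$.

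We shall show that, for arbitrary functions $G_t$ of the reference trajectory with $|G_t|\le1$,
\begin{equation}
\av{F(v(\cdot,\theta))\,G_\theta(u);\ \theta\ge\tau+R}\to0\qquad(R\to\infty), \label{goal}
\end{equation}
uniformly in $G$, in the observation time, and in $\ell\ge RD$.

This implies Eq.~(\ref{cut}). Indeed, by Eqs.~(\ref{mono}) and (\ref{tautau}), the crossover time $\tau'$ in the theorem differs from the present $\tau$ by at most $n'$, except with a probability that vanishes as $n'\to\infty$. Let $G_t$ be the conjugate phase of $\av{F(v(\cdot,t))}_\xi$ times an indicator. For the first limit use the indicator of $t=\tau'+n$, and sum Eq.~(\ref{goal}) over $|R-n|\le n'$. For the second use the indicator of $t\ge\tau'+n$, with $R=n-n'$. Then let $n\to\infty$, followed by $n'\to\infty$.

To prove Eq.~(\ref{goal}), set $\kappa=\sqrt{s_-/2}>1$. Fix an integer $j$ and a small $\eta$ with $e^\eta<\sqrt\kappa$, and take $r$ from Lemma~\ref{l2}. Put $t_1=\theta-r$ and $t_0=t_1+j$, both of which are stopping times. Let $\mathcal E$ be the event that Eq.~(\ref{flat}) holds and $\theta\ge\tau+R$. Restricting Eq.~(\ref{goal}) to $\mathcal E$ costs at most $\eta$.

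{\em Step 1: the observable oscillates rapidly at both edges.} We can write $F(v(\cdot,\theta))=\tilde F(v(\cdot,t_0))$, where $\tilde F=\sum_kc_ke^{2\pi ik\cdot v}$ is a nonrandom function of the sites in $I_{r-j}$ and $\sum|c_k|^2=1$.

Fix all these sites except one endpoint, with value $z$. Then $\tilde F$ is a constant phase times $e^{2\pi ik'\psi(z)}$, where $k'\ne0$ and $\psi$ is a composition of $r-j$ maps $z\mapsto a_1f(z)+{\rm const}$. We use the variation estimate of Lasota and Yorke \cite{ly}. The transfer operator of $f$ sends $\phi$ to $\sum_ip_i\phi(z_i+p_iy)$, where $z_i$ is the left end of the $i$th branch. It multiplies the variation on $[0,1)$ by at most $1/s_-$, and closing the circle at most doubles it. Rotations and multiplication by $a_1$ do not increase the variation. Hence, for every integer $q$,
\[
\Big|\int_0^1e^{2\pi ik'\psi(z)}e^{-2\pi iqz}dz\Big|\le|q|\,\kappa^{-2(r-j)} .
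\]
Square this and sum over $|q|\le\kappa^{r-j}$. Apart from a total weight $\sum|c_k|^2\le4\kappa^{-(r-j)}$, all modes $k$ have components larger than $\kappa^{r-j}$ in modulus at both endpoints.

{\em Step 2: a shift that the reference trajectory cannot detect.} Let $N$ be the number of sites in $I_r$, let $M=\max_{I_r}S(\cdot,t_1)$, and put $\mu=\kappa^{-r/2}$. Define the initial vector
\[
X=\frac{\mu}{NM}\sum_{y\in I_r}\frac{J(y,t_1|\cdot,0)}{S(y,t_1)},
\]
and let $w\ge0$ be the solution of Eq.~(\ref{tan}) that starts from $X$. The summands are nonnegative unit vectors. Therefore $\|X\|_2\le\mu/M$ and
\begin{equation}
\frac{\mu\,S(y,t_1)}{NM}\le w(y,t_1)\le\mu,\qquad y\in I_r. \label{w}
\end{equation}
In the cone of $I_{r-j}\times\{t_0\}$ it follows that $w(y,t_0-i)\le(2e^D)^j2^{-i}\mu$. Let $B$ be the event that $v$ is farther than this bound from the breakpoints at every point of that cone with $i\ge1$. By ($*$), $P(B^c)\le C_jR^2\mu$.

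For $0\le\omega\le1$ consider the shift $v(\cdot,0)\mapsto v(\cdot,0)+\omega X$. On $B$ it changes no label of the cone before time $t_0$. It therefore preserves $\theta$, $X$, and $\mathcal E$, and it adds $\omega w$ to $v$ in the cone. It is injective on $B$, and it is a translation on each set of fixed labels. So it maps $B$ onto a set of equal measure, and applying it changes the average of a bounded function by $O(P(B^c))$.

Next replace $G_t(u)$ by its conditional average $g_t$ given $v(\cdot,0)$. Since $u(\cdot,0)=v(\cdot,0)-\epsilon\xi$, this is a Gaussian smoothing of $G_t$. Two such Gaussians whose centers differ by $\omega X$ are at $L^1$ distance at most $\|X\|_2/\epsilon$. On $\mathcal E$ we have $\epsilon M\ge1$, so the shift changes $g_\theta$ by at most $\mu$.

We now average over $\omega$. Given the earlier labels, $v(\cdot,t_0)$ is uniform, so the Cauchy-Schwarz inequality and Parseval's identity give
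\begin{equation}
|\av{F\,G_\theta;\mathcal E}|\le C_jR^2\mu+\Big[\sum_k|c_k|^2\,\big\langle\min\{1,|k\cdot w(\cdot,t_0)|^{-2}\};\mathcal E\big\rangle\Big]^{1/2}. \label{pars}
\end{equation}

{\em Step 3: the edge cannot be cancelled.} Fix a mode $k$ that is large at both endpoints, and condition on the labels before $t_1$. On $\mathcal E$, Eqs.~(\ref{flat}) and (\ref{w}) give $w(\cdot,t_1)\ge\mu e^{-\eta r}/N$ at one endpoint of $I_r$, say the right one.

Consider the $j$ slopes $s(n_0+r-i,t_1+i)$ with $0\le i<j$, and condition on all other slopes before $t_0$. Within $I_{r-j}$ these $j$ slopes affect $w(\cdot,t_0)$ only at the right endpoint. That value is a polynomial in them with nonnegative coefficients, and it includes the contribution of the path along the edge. Raising any one of them from $s_-$ to $s_+$ thus moves $k\cdot w(\cdot,t_0)$, always in the same direction, by at least
\[
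2Q=(s_+-s_-)\,\kappa^{r-j}\mu e^{-\eta r}/N .
\]
Our choices of $\mu$ and $\eta$ ensure that $Q\to\infty$ as $R\to\infty$.

We finish with the Littlewood-Offord argument of Refs.~\cite{erdos}. Generate each slope by first deciding, with a fixed positive probability, that it will be a fair choice between $s_-$ and $s_+$. Condition on the set of $j'$ fair choices and on the remaining slopes. No two outcomes with $|k\cdot w|<Q$ are comparable in the coordinatewise order. By Sperner's theorem there are at most $\binom{j'}{\lfloor j'/2\rfloor}$ such outcomes among the $2^{j'}$. Averaging over the binomial variable $j'$ gives $P(|k\cdot w|<Q,\ \mathcal E)\le C/\sqrt j$.

The sum in Eq.~(\ref{pars}) is therefore at most $4\kappa^{-(r-j)}+C/\sqrt j+Q^{-2}$. Since $r\ge cR$, we also have $R^2\mu\to0$. Letting $R\to\infty$, and then $j\to\infty$ and $\eta\to0$, proves Eq.~(\ref{goal}). $\square$

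{\em Proof of Theorem \ref{t2}(b).} It suffices to take $\Psi=F_1(u)F_2(v)$ with continuous factors. By Theorem~\ref{t2}(a), the event $|t-\tau|<n$ has vanishing probability for each fixed $n$. On $t\le\tau-n$, Eq.~(\ref{mono}) and Theorem~\ref{t1}(a) allow us to replace $v$ by $u$. On $t\ge\tau+n$, Theorem~\ref{t1}(b) allows us to replace $F_2(v)$ by its uniform average. The errors vanish as $\epsilon\to0$ and then $n\to\infty$, uniformly in $t$. Finally, the event $\tau\le t$ is independent of the uniform configuration $u(\cdot,t)$ by Lemma~\ref{l1}. $\square$

\subsection{Moments}

{\em Proof of Theorem \ref{t3}.} We abbreviate $Z=Z(0,t)$ and $\delta u=\delta u(0,t)$, and put $\Xi(\gamma)=\min_{0\le p\le q}[T\Lambda(p)-\gamma p]$.

{\em Step 1: the truncated tangent vector.} We claim that
\begin{equation}
\ell^{-1}\ln\av{\min(1,e^{-\gamma\ell}Z)^q}\to\Xi(\gamma). \label{trunc}
\end{equation}
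The upper bound follows from $\min(1,y)^q\le y^p$ for $0\le p\le q$. For the lower bound, go backward from $(0,t)$ in blocks of $n$ layers, each time choosing the starting point with the largest Green function. This gives $\ln Z\ge\sum_{i\le t/n}Y_i$, with bounded, independent, identically distributed $Y_i$. Moreover, $n^{-1}\ln\av{e^{pY_1}}\to\Lambda(p)$ uniformly on $[0,q]$ as $n\to\infty$.

By Cram\'er's theorem, the mean of the $Y_i$ obeys a large deviation principle whose rate $\mathcal I$ is the Legendre transform of $\ln\av{e^{pY_1}}$. Varadhan's lemma \cite{dz} then bounds the lower limit in Eq.~(\ref{trunc}) from below by
\[
\sup_y\min_{0\le p\le q}\Big[p\Big(\frac{Ty}{n}-\gamma\Big)-\frac Tn\mathcal I(y)\Big]=\min_{0\le p\le q}\Big[\frac Tn\ln\av{e^{pY_1}}-\gamma p\Big].
\]
The two extrema can be exchanged because the bracket is concave in $y$ and linear in $p$. Now let $n\to\infty$.

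{\em Step 2: nonlinear effects are subexponential.} Fix a small $\eta>0$. Call a layer exceptional if $u$ comes within $e^{-\eta\ell/2}$ of a breakpoint somewhere in that layer of the cone of $(0,t)$. Among any $K^2$ distinct points there are $K$ with distinct $x+t$ or $K$ with distinct $x-t$. By Lemma~\ref{l1}(ii), the probability of $K^2$ or more exceptional layers is at most $(Ct^2e^{-\eta\ell/2})^K$. We fix $K$ so that this is smaller than $e^{-(q+1)\ell}$ for large $\ell$. That is negligible, since $\Xi(\gamma)\ge-q$ for $0\le\gamma\le1$.

Suppose that there are fewer exceptional layers, that $\epsilon Z\le e^{-\eta\ell}$, and that $|\xi_y|\le\ell$ for $|y|\le t$. The last condition fails with probability at most $Cte^{-\ell^2/2}$. Put $C_K=e^{\beta K^2}$. By induction on the layers,
\[
|\delta u(y,t')|\le C_K\,\ell\,\epsilon Z(y,t')\le C_K\,\ell\, e^{-\eta\ell}<e^{-\eta\ell/2}
\]
throughout the cone. Indeed, the secant slope between the two trajectories equals $s(y,t')$ in ordinary layers, and differs from it by at most a factor $e^\beta$ in exceptional ones.

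The same comparison applies to two such perturbed trajectories. It shows that $\delta u$ increases with $\xi_y$ at a rate of at least $\epsilon J(0,t|y,0)/C_K$. Choose $y$ with $J(0,t|y,0)\ge Z/(2t+1)$. The values of $\xi_y$ for which $|\delta u|\le\epsilon Z/[2C_K(2t+1)]$ then fill an interval of length at most one, which has Gaussian probability below $1/2$. Together the two bounds give
\begin{equation}
\av{|\delta u|^q}_\xi=e^{o(\ell)}(\epsilon Z)^q, \label{same}
\end{equation}
uniformly over reference trajectories with $\epsilon Z\le e^{-\eta\ell}$ and fewer than $K^2$ exceptional layers.

{\em Step 3: matching the bounds.} Where $\epsilon Z>e^{-\eta\ell}$ we use $|\delta u|^q\le e^{q\eta\ell}\min(1,\epsilon Z)^q$. With Eqs.~(\ref{trunc}) and (\ref{same}), the upper limit of $\ell^{-1}\ln\av{|\delta u|^q}$ is at most $\Xi(1)+q\eta$.

For the lower limit put $\gamma=1-2\eta>\lambda T$. By Eq.~(\ref{lln}), the minimum defining $\Xi(\gamma)$ is attained at some $p>0$. Markov's inequality gives
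\[
P(\epsilon Z>e^{-\eta\ell})\le e^{-p\eta\ell}\av{(e^{-\gamma\ell}Z)^p}=e^{[\Xi(\gamma)-p\eta]\ell+o(\ell)},
\]
so this event can be removed from the average in Eq.~(\ref{trunc}). Since $\epsilon Z\ge e^{-2\eta\ell}\min(1,e^{-\gamma\ell}Z)$, Eq.~(\ref{same}) gives the lower limit $\Xi(1-2\eta)-2q\eta$. Letting $\eta\to0$ proves the first limit in Eq.~(\ref{mom}).

{\em Step 4: the geometric mean.} Theorem~\ref{t1}(a) and Eqs.~(\ref{conc}) and (\ref{lln}) give $\ell^{-1}\ln|\delta u|\to\lambda T-1$ in probability. Given $u$ and all other $\xi_y$, the edge variable $v(t,0)$ has density at most $2/\epsilon$ on the circle. By Lemma~\ref{l1}(ii) the same bound holds for $v(0,t)$. Thus $P(|\delta u|\le y)\le4y/\epsilon$, so $\ell^{-1}\ln|\delta u|$ is uniformly integrable and its mean converges as well.

{\em Step 5: the second moment.} The mean slope is $m$, so $\lambda\le\Lambda(1)=\ln(Am)$. Put $W=m^{-2}\sum_ip_i^{-1}$, which exceeds one because the $p_i$ are not all equal. Then $\av{Z^2}=(Am)^{2t}\av{W^{\mathcal N}}$, where $\mathcal N$ counts the meetings at times $1,\dots,t$ of two independent walks that start together and have step probabilities $a_i/A$. Let $U_n$ be the probability of a meeting at time $n$. Expanding in powers of $W-1$ gives a renewal series, whose growth rate $E$ solves
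\[
(W-1)\sum_{n\ge1}U_nE^{-n}=1 .
\]
In one dimension $\sum U_n=\infty$, so $E>1$. Hence $\Lambda(2)=2\ln(Am)+\ln E>2\lambda$. $\square$

\section{Conclusions}

We have described the growth of a finite error, from the tangent regime to white noise, in a family of infinite deterministic lattices. At each site memory is lost within a bounded number of steps of the time at which the tangent amplitude reaches order one. That time equals $\lambda^{-1}\ln(1/\epsilon)$ to leading order, as found in Ref.~\cite{lopez}, but its fluctuations diverge, and the mean-square error curve is its distribution function. At earlier times the moments follow Eq.~(\ref{mom}), which replaces the law $\exp(t^{2/3})$ and separates the peak of the reduced variance from the crossover.

The proofs use the positivity of the slopes and the exact independence of the labels. They do not cover the logistic and tent lattices, and they do not establish the KPZ exponents. For the present lattices, Eq.~(\ref{curve}) reduces the shape of the nonlinear error curve to the fluctuation law of a directed polymer with independent weights. For other systems it suggests a direct test: compare the normalized mean-square error with the distribution of passage times computed from the tangent equations.

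\end{document}
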